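\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sg}{\sqrt{-g}}

\title{Covariant Hamiltonian Formalism for General Higher-Curvature Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, in closed form, a covariant Hamiltonian without primary constraints for every theory of gravity in $D\geq3$ dimensions whose Lagrangian depends on the metric, the Riemann tensor and finitely many of its covariant derivatives. For non-degenerate $F(\mathrm{Riemann})$ gravity we also find one whose only fields are the metric and $\partial F/\partial R_{abcd}$. In both cases the surface term gives the Wald entropy.
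\end{abstract}

\section{Introduction and Summary}\label{first}

A field theory can be put in Hamiltonian form without choosing a time direction. In Weyl--De Donder theory \cite{DeDonder,Weyl} a field $y$ has one momentum $p^c=\partial\mL/\partial(\partial_cy)$ for each coordinate, and the Hamiltonian density is $\mH=p^c\partial_cy-\mL$. We call a first-order Lagrangian \emph{regular} if the map from derivatives to momenta is a diffeomorphism for all values of the fields. There are then no primary constraints, and the field equations are equivalent to
\begin{equation}\label{DW}
\partial_cy=\frac{\partial\mH}{\partial p^c}\ ,\qquad \partial_cp^c=-\frac{\partial\mH}{\partial y}\ .
\end{equation}

Ho\v{r}ava formulated general relativity in this way with the variable $f^{ab}=\sg g^{ab}$ \cite{Horava}, see also \cite{Parattu}. Kluso\v{n} and Matou\v{s} obtained the covariant Hamiltonian of four-dimensional $F(R)$ gravity and asked for an extension to more general theories, in particular to curvature-squared gravity \cite{KM1}. They later treated the Einstein frame, and left open the general form of the relation between bulk and surface terms \cite{KM2}. The closest subsequent work concerns Born--Infeld inspired gravity, whose Lagrangian is a particular function of the Ricci tensor \cite{BI1,BI2}. Another approach keeps the second derivatives in the Lagrangian \cite{Sniatycki}. It leads to a constraint analysis, which has been carried out for Einstein gravity and cubic Horndeski theories \cite{Gaset,Doniz}.

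As far as we know, no regular covariant Hamiltonian has been given for metric Lagrangians with general dependence on the Weyl tensor or on derivatives of the curvature. There is an obstruction. The method of \cite{KM1} produces a bulk Lagrangian that is linear in the derivatives of the auxiliary fields, and we show that it must fail once these fields have more components than the metric. Our aim is to remove this obstruction.

We obtain three results. First, for every non-degenerate $F(\mathrm{Riemann})$ theory we find the regular Hamiltonian (\ref{HW}), whose only fields are the metric and $\partial F/\partial R_{abcd}$. This covers generic curvature-squared gravity and Einstein--Gauss--Bonnet gravity. Second, with more auxiliary fields we find the regular Hamiltonian (\ref{Hgen}) for an \emph{arbitrary} function $F$ of the curvature and its derivatives, also in the presence of tensor matter. No non-degeneracy is assumed. This Hamiltonian is a quadratic polynomial in the momenta, and $F$ enters it only as a potential. Third, we find the relation (\ref{holo}) between bulk and surface terms that was sought in \cite{KM2}, and we show that the surface term on a bifurcate Killing horizon is the temperature times the Wald entropy.

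Several of our tools are known. The Legendre transformation with respect to the curvature was developed in \cite{MFF,Kijowski}, and auxiliary tensors were used for the non-covariant Hamiltonian analysis in \cite{Brown,Deruelle}. The idea of removing primary constraints by adding a total derivative is taken from Krupkov\'a and Smetanov\'a \cite{KS}, who proved a local regularization theorem and treated the Dirac and Maxwell fields. What we add is a generally covariant choice of such terms for gravity, for which the complete Legendre map is triangular and has an explicit global inverse. The resulting Hamiltonians contain a free constant $\lambda\neq0$ that does not affect the dynamics of the metric. As in Einstein gravity, the usual constraints on Cauchy data are contained in (\ref{DW}). Brackets and quantization are left for future work.

Section \ref{second} introduces the theories and the splitting into bulk and surface parts. Section \ref{third} contains the basic Legendre transformation and the obstruction. Non-degenerate $F(\mathrm{Riemann})$ gravity is treated in section \ref{fourth}, the general theory in section \ref{fifth} and the surface term in section \ref{sixth}.

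\section{Introduction of Higher-Curvature Gravity}\label{second}

We study the action\footnote{The signature is $(-,+,\dots,+)$. We set $16\pi G=1$ and use it to fix the unit of length. The curvature is $R^a{}_{bcd}=\partial_c\Gamma^a_{db}-\partial_d\Gamma^a_{cb}+\Gamma^a_{cm}\Gamma^m_{db}-\Gamma^a_{dm}\Gamma^m_{cb}$, and $R_{bd}=R^a{}_{bad}$. Index brackets have weight one. The action of a matrix $\xi^a{}_b$ on all indices of a tensor $T$ is written $\xi\cdot T$, so that $\nabla_cT=\partial_cT+\Gamma_c\cdot T$ with $(\Gamma_c)^a{}_b=\Gamma^a_{cb}$.}
\begin{equation}\label{action}
S=\int d^Dx\,\sg\,F\big(g_{ab},R^a{}_{bcd},\nabla_mR^a{}_{bcd},\dots,\nabla_{(m_1}\cdots\nabla_{m_k)}R^a{}_{bcd}\big)\ ,\qquad D\geq3\ ,
\end{equation}
where $F$ is a smooth scalar function. Every generally covariant Lagrangian of the metric with finitely many derivatives has this form \cite{IW}.

We will enlarge the set of fields by auxiliary ones, that is, by fields which their own equations determine uniquely and locally in terms of the metric. By the chain rule, the enlarged action is then stationary exactly when the action with these fields substituted is stationary. The solutions of the two actions are therefore in one-to-one correspondence.

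Let us begin with $k=0$. We regard $F$ as a function of $R_{ab}$ and of the Weyl tensor $C_{abcd}$, and define
\begin{equation}\label{hW}
h^{ab}=\sg\,\frac{\partial F}{\partial R_{ab}}\ ,\qquad W^{abcd}=\frac{\partial F}{\partial C_{abcd}}\ .
\end{equation}
Here $W$ is a tensor of Weyl type: it is traceless and has the symmetries of the Riemann tensor. It is absent for $D=3$. We call $F$ \emph{non-degenerate} if (\ref{hW}) can be smoothly inverted on the range of curvatures considered. This is the analogue of the condition $F''\neq0$ in \cite{KM1}. Let $\mV(g,h,W)$ be the quantity $h^{ab}R_{ab}+\sg\,W^{abcd}C_{abcd}-\sg F$ expressed through $h$ and $W$, and put
\begin{equation}\label{LhW}
\mL=h^{ab}R_{ab}+\sg\,W^{abcd}R_{abcd}-\mV(g,h,W)\ .
\end{equation}
The equations for $h$ and $W$ are the inverse of (\ref{hW}), and their substitution returns (\ref{action}). For example,
\begin{equation}\label{quad}
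F=-2\Lambda+c_0R+c_1R^2+c_2R_{ab}R^{ab}+c_3C_{abcd}C^{abcd}
\end{equation}
gives $t^a_b\equiv h^{ac}g_{cb}/\sg-c_0\delta^a_b=2c_1R\delta^a_b+2c_2R^a_b$ and $W=2c_3C$. It is non-degenerate when $c_2c_3(Dc_1+c_2)\neq0$, as is the case for the Gauss--Bonnet combination in $D\geq4$, and then
\begin{equation}\label{Vquad}
\mV=\sg\left[2\Lambda+\frac{1}{4c_2}\Big(t^a_bt^b_a-\frac{c_1}{Dc_1+c_2}(t^a_a)^2\Big)+\frac{1}{4c_3}W_{abcd}W^{abcd}\right] .
\end{equation}

To separate the surface terms we use the variables of \cite{Horava,Parattu},
\begin{equation}\label{fN}
f^{ab}=\sg\,g^{ab}\ ,\qquad N^c_{ab}=-\Gamma^c_{ab}+\delta^c_{(a}\Gamma^k_{b)k}\ .
\end{equation}
The metric is determined by $f^{ab}$ because $-\det f^{ab}=(\sg)^{D-2}$. The trace of $N$ is $N_a\equiv N^c_{ca}=\frac{D-1}{2}\Gamma^k_{ak}$, so that
\begin{equation}\label{GammaN}
\Gamma^c_{ab}=-N^c_{ab}+\frac{1}{D-1}\big(\delta^c_aN_b+\delta^c_bN_a\big)\ .
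\end{equation}
For any $h^{ab}$, $M^c_{ab}$, $N^c_{ab}$ symmetric in $a,b$ we define
\begin{align}
Q_{ab}(M,N)&=M^c_{d(a}N^d_{b)c}-\frac{1}{D-1}M_{(a}N_{b)}\ ,\nonumber\\
G^{ab}_c(h,N)&=2h^{d(a}N^{b)}_{cd}-\frac{2}{D-1}\delta^{(a}_ch^{b)d}N_d\ .
\end{align}
They satisfy
\begin{equation}\label{sym}
M^c_{ab}G^{ab}_c(h,N)=2h^{ab}Q_{ab}(M,N)=N^c_{ab}G^{ab}_c(h,M)\ .
\end{equation}
Inserting (\ref{GammaN}) into $\nabla_cf^{ab}=0$ we get
\begin{equation}\label{df}
\partial_cf^{ab}=G^{ab}_c(f,N)\ .
\end{equation}
The linear map $G(f,\cdot)$ is invertible, since at a fixed metric each of $\partial f$, $\partial g$, $\Gamma$ and $N$ determines the others.

With $u_a=N_a/(D-1)$, equation (\ref{GammaN}) also gives
\begin{equation}
\Gamma^c_{ad}\Gamma^d_{bc}=N^c_{ad}N^d_{bc}-2N^c_{ab}u_c+(5-D)u_au_b\ ,\qquad
\Gamma^k_{ck}\Gamma^c_{ab}=-2N^c_{ab}u_c+4u_au_b\ .
\end{equation}
The difference of these two expressions is $Q_{ab}(N,N)$. Hence $R_{ab}=-\partial_cN^c_{ab}-Q_{ab}(N,N)$ and
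\begin{equation}\label{splith}
h^{ab}R_{ab}=N^c_{ab}\partial_ch^{ab}-h^{ab}Q_{ab}(N,N)-\partial_c\big(h^{ab}N^c_{ab}\big)\ .
\end{equation}
We need one more splitting. A tensor density $\mE_a{}^{bcd}$ that is antisymmetric in $c,d$ obeys $\nabla_c\mE_a{}^{bcd}=\partial_c\mE_a{}^{bcd}-\Gamma^m_{ca}\mE_m{}^{bcd}+\Gamma^b_{cm}\mE_a{}^{mcd}$. Integration by parts then gives
\begin{equation}\label{splitE}
\mE_a{}^{bcd}R^a{}_{bcd}=2\mE_a{}^{bcd}\Gamma^a_{dm}\Gamma^m_{cb}-2\Gamma^a_{db}\nabla_c\mE_a{}^{bcd}+\partial_c\big(2\mE_a{}^{bcd}\Gamma^a_{db}\big)\ .
\end{equation}

\section{Covariant Hamiltonian Formalism with $(f^{ab},h^{ab})$ as Canonical Variables}\label{third}

All our Lagrangians will be written as $\mL=\mL_{bulk}+\partial_cs^c$ with
\begin{equation}\label{bulk}
\mL_{bulk}=N^c_{ab}\partial_ch^{ab}-h^{ab}Q_{ab}(N,N)+\ell(f,N,\Phi,\partial\Phi)-\mV(f,h,\Phi)\ .
\end{equation}
Here $\Phi^\alpha$ are further fields, and $N$ is the function (\ref{fN}) of $f$ and $\partial f$. We now perform the Legendre transformation for this whole class.

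The momentum conjugate to $h^{ab}$ is $N^c_{ab}$ itself. The momentum conjugate to $\Phi^\alpha$ is
\begin{equation}\label{pPhi}
p^c_\alpha=\frac{\partial\ell}{\partial(\partial_c\Phi^\alpha)}\ .
\end{equation}
Let $M^c_{ab}$ be the momentum conjugate to $f^{ab}$. By (\ref{df}) and (\ref{sym}), a variation of $\partial f$ changes $\mL_{bulk}$ by $M^c_{ab}G^{ab}_c(f,\delta N)=\delta N^c_{ab}G^{ab}_c(f,M)$. Comparison with (\ref{bulk}) shows that $M$ is the unique solution of
\begin{equation}\label{dh}
\partial_ch^{ab}=G^{ab}_c(f,M)+G^{ab}_c(h,N)-\frac{\partial\ell}{\partial N^c_{ab}}\ .
\end{equation}
These relations are triangular. Given arbitrary momenta, (\ref{df}) determines $\partial f$, then (\ref{pPhi}) is solved for $\partial\Phi$, and finally (\ref{dh}) determines $\partial h$. We conclude that \emph{(\ref{bulk}) is regular whenever (\ref{pPhi}) can be smoothly inverted for $\partial\Phi$ at fixed $f,N,\Phi$}. No condition is needed on the dependence of $\ell$ on the connection, and $h^{ab}$ need not be invertible. In the Hamiltonian the terms $N\partial h$ cancel, and (\ref{df}) and (\ref{sym}) give
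\begin{equation}\label{master}
\mH=2f^{ab}Q_{ab}(M,N)+h^{ab}Q_{ab}(N,N)+\big(p^c_\alpha\partial_c\Phi^\alpha-\ell\big)+\mV\ .
\end{equation}

The simplest case is a non-degenerate function of the Ricci tensor alone, for which $W$ is absent and $\ell=0$. For Born--Infeld inspired gravity, the metric and such a density $h^{ab}$ were already used as canonical variables in \cite{BI1}. With the potential (\ref{Vquad}) without its last term, (\ref{master}) is the Hamiltonian of (\ref{quad}) for $c_3=0$.

As a check we recover $F(R)$ gravity. It corresponds to the restriction $h^{ab}=\phi f^{ab}$, where $\phi=F'(B)\neq0$, $B$ is the auxiliary scalar of \cite{KM1} and $\mV=\sg\,(F'B-F)$. The kinetic part of the canonical action becomes $\tilde N^c_{ab}\partial_cf^{ab}+\pi^c\partial_c\phi$, with $\tilde N=M+\phi N$ and $\pi^c=f^{ab}N^c_{ab}=p^c_B/F''$, while
\begin{equation}
\mH=\phi^{-1}f^{ab}\big[Q_{ab}(\tilde N,\tilde N)-Q_{ab}(M,M)\big]+\mV\ .
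\end{equation}
The new momenta fix only the trace $w^c\equiv f^{ab}M^c_{ab}=f^{ab}\tilde N^c_{ab}-\phi\pi^c$. Varying the rest of $M$ gives $G^{ab}_c(f,M)=v_cf^{ab}$ for some $v_c$. The solution is $M^c_{ab}=\delta^c_{(a}v_{b)}+\frac{1}{D-2}f_{ab}f^{cd}v_d$, where $f_{ab}$ is inverse to $f^{ab}$. Thus $w^c=\frac{2(D-1)}{D-2}f^{cd}v_d$ and $f^{ab}Q_{ab}(M,M)=\frac12v_cw^c$, and so
\begin{equation}
\mH=\frac{1}{F'}\Big[f^{ab}Q_{ab}(\tilde N,\tilde N)-\frac{D-2}{4(D-1)}f_{ab}w^aw^b\Big]+\sg\,(F'B-F)\ .
\end{equation}
For $D=4$ this is the Hamiltonian of \cite{KM1}, in the form given in equation (40) of \cite{KM2}.\footnote{In the final formula of the arXiv text of \cite{KM1}, the relative sign of the two terms in $w^c$ is printed as a plus.}

We can now see why this method stops at the Ricci tensor. The metric has $m=D(D+1)/2$ components. Suppose that a first-order Lagrangian contains $r>m$ auxiliary components and is at most linear in their derivatives. At fixed fields, their $Dr$ momenta depend only on the $Dm$ derivatives of the metric. There are therefore at least $D(r-m)$ primary constraints. For (\ref{LhW}), $r-m$ is the number of components of the Weyl tensor, so there are at least $40$ constraints in four dimensions. A regular bulk Lagrangian for (\ref{LhW}) must be non-linear in the derivatives of the auxiliary fields, although (\ref{LhW}) contains no such derivatives.

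\section{Hamiltonian Analysis of $F(\mathrm{Riemann})$ Gravity}\label{fourth}

We obtain the missing term from a Weitzenb\"ock identity. Let $D\geq4$, write $\langle W,W'\rangle=W^{abcd}W'_{abcd}$, and introduce the Lorentz generators
\begin{equation}
(\sigma^{cd})^a{}_b=g^{da}\delta^c_b-g^{ca}\delta^d_b\ .
\end{equation}
For a tensor $X_d$ of Weyl type that carries one extra vector index we define
\begin{equation}
(\K X)^c=\sigma^{cd}\cdot X_d\ ,
\end{equation}
where $\sigma^{cd}$ acts on the four Weyl indices only. The generators preserve the Weyl type, are skew with respect to $\langle\ ,\ \rangle$ and are antisymmetric in $c,d$. Hence $\K$ is a symmetric operator on the space of such $X$.

In geometry $\K$ is known as the conformal weight operator, and its spectrum follows from a standard Casimir argument \cite{CGH}. We recall it, noting that it is algebraic and independent of the signature. The operator $\mathrm{Cas}=-\frac12\sigma^{cd}\sigma_{cd}$ takes the value $\sum_i\mu_i(\mu_i+D-2i)$ on traceless tensors with Young diagram $(\mu_1,\mu_2,\dots)$. This is $D-1$ on vectors and $4D-4$ on Weyl tensors. On the product of these two representations the cross term of $\mathrm{Cas}$ is $2\K$, so that $2\K=\mathrm{Cas}-5(D-1)$. The product decomposes as
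\begin{equation}
(1)\otimes(2,2)=(3,2)\oplus(2,2,1)\oplus(2,1)\ ,
\end{equation}
where the middle term is absent for $D=4$. On the three terms $\mathrm{Cas}$ equals $5D-1$, $5D-9$ and $3D-3$, and so $\K$ equals $2$, $-2$ and $1-D$. Therefore $(\K^2-4)(\K+D-1)=0$, and
\begin{equation}\label{Kinv}
\K^{-1}=\frac{\K^2+(D-1)\K-4}{4(D-1)}\ .
\end{equation}

Now consider the vector $Z^c=\langle W,\sigma^{cd}\cdot\nabla_dW\rangle$. In its divergence the second derivatives form a commutator. With $(R_{cd})^a{}_b=R^a{}_{bcd}$ we find
\begin{equation}\label{Weitz}
\nabla_cZ^c=\langle\nabla_cW,(\K\nabla W)^c\rangle-\tfrac12\langle\sigma^{cd}\cdot W,R_{cd}\cdot W\rangle\ .
\end{equation}
The four indices of $W$ contribute equally to the last term, which is therefore equal to $-2(\sigma^{cd}\cdot W)_{apqr}W^{bpqr}R^a{}_{bcd}$. We choose a constant $\lambda\neq0$ and define
\begin{equation}\label{E}
E_a{}^{bcd}=W_a{}^{bcd}-\lambda\,(\sigma^{cd}\cdot W)_{apqr}W^{bpqr}\ .
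\end{equation}
Then (\ref{Weitz}) becomes the identity
\begin{equation}
W^{abcd}R_{abcd}=E_a{}^{bcd}R^a{}_{bcd}+\frac\lambda2\langle\nabla_cW,(\K\nabla W)^c\rangle-\frac\lambda2\nabla_cZ^c\ .
\end{equation}
We insert it into (\ref{LhW}) and apply (\ref{splith}) to $h$ and (\ref{splitE}) to $\sg E$. Since $E$ is built algebraically from $W$ and the metric, $\nabla_cE$ is given by the chain rule in $W$. The result has the form (\ref{bulk}), with
\begin{align}
\ell&=\sg\Big[\frac\lambda2\langle\nabla_cW,(\K\nabla W)^c\rangle+\langle j^c,\nabla_cW\rangle+2E_a{}^{bcd}\Gamma^a_{dm}\Gamma^m_{cb}\Big]\ ,\label{ellW}\\
s^c&=-h^{ab}N^c_{ab}+2\sg\,E_a{}^{bcd}\Gamma^a_{db}-\frac\lambda2\sg\,Z^c\ ,\label{sW}\\
j^c&=-2\Gamma^a_{db}\,\frac{\partial E_a{}^{bcd}}{\partial W}\ .
\end{align}
In the last line the gradient of the quadratic polynomial (\ref{E}) is taken at a fixed metric, within the tensors of Weyl type.

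Some care is needed because the tracelessness of $W$ involves the metric. We choose a local basis $e_\alpha(f)$ of the tensors of Weyl type and take the coefficients in $W=\Phi^\alpha e_\alpha$ as independent fields. Then
\begin{equation}\label{nablaW}
\nabla_cW=\partial_c\Phi^\alpha e_\alpha+\Phi^\alpha\frac{\partial e_\alpha}{\partial f^{ab}}G^{ab}_c(f,N)+\Gamma_c\cdot W\ ,
\end{equation}
where all indices of $W$ and $e_\alpha$ are upper. The momenta (\ref{pPhi}) are $p^c_\alpha=\langle p^c,e_\alpha\rangle$, with
\begin{equation}
p^c=\sg\,\big[\lambda(\K\nabla W)^c+j^c\big]\ .
\end{equation}
By (\ref{Kinv}) this has the unique solution
\begin{equation}
\nabla W=\frac1\lambda\K^{-1}Y\ ,\qquad Y^c\equiv\frac{p^c}{\sg}-j^c\ ,
\end{equation}
and (\ref{nablaW}) then gives $\partial\Phi$. By section \ref{third}, the bulk Lagrangian is regular.

It remains to insert (\ref{nablaW}) into (\ref{master}). The middle term of (\ref{nablaW}) only replaces $M$ by
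\begin{equation}
\bar M^c_{ab}=M^c_{ab}-\Big\langle p^c,\Phi^\alpha\frac{\partial e_\alpha}{\partial f^{ab}}\Big\rangle\ ,
\end{equation}
and we arrive at
\begin{equation}\label{HW}
\boxed{\begin{aligned}
\mH={}&2f^{ab}Q_{ab}(\bar M,N)+h^{ab}Q_{ab}(N,N)-\langle p^c,\Gamma_c\cdot W\rangle-2\sg\,E_a{}^{bcd}\Gamma^a_{dm}\Gamma^m_{cb}\\
&+\frac{\sg}{8\lambda(D-1)}\Big\langle Y_c,\big([\K^2+(D-1)\K-4]Y\big)^c\Big\rangle+\mV(g,h,W)\ ,
\end{aligned}}
\end{equation}
where $\Gamma$ stands for the linear function (\ref{GammaN}) of the momentum $N$. This is the covariant Hamiltonian of non-degenerate $F(\mathrm{Riemann})$ gravity. For curvature-squared gravity $\mV$ is (\ref{Vquad}). The canonical action is
\begin{equation}
S=\int d^Dx\,\big(\bar M^c_{ab}\partial_cf^{ab}+N^c_{ab}\partial_ch^{ab}+\langle p^c,\partial_cW\rangle-\mH\big)\ ,
\end{equation}
which makes no reference to the basis. In any basis its equations of motion are (\ref{DW}) for the pairs $(f,M)$, $(h,N)$ and $(\Phi^\alpha,p_\alpha)$.

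\section{Hamiltonian Analysis for an Arbitrary Lagrangian}\label{fifth}

Non-degeneracy fails in cases of interest, for instance for Einstein gravity with cubic corrections near flat space. We now drop this assumption and allow any $k$ in (\ref{action}).

For $j=0,\dots,k$ we introduce a tensor $B_{(j)}{}^a{}_{b\,m_1\dots m_{j+2}}$ and a dual tensor density $A_{(j)a}{}^{b\,m_1\dots m_{j+2}}$. It is essential that \emph{no index symmetries} are imposed on them. We single out the index $b$ and collect $j$ and all other indices in a label $I$, so that the fields are written $A^b_I$ and $B^I_b$. As independent variables we take $A^b_I$ and $B^{bI}=g^{bc}B^I_c$. Let $\chi^I_b$ have the components
\begin{equation}
\chi_{(0)}{}^a{}_{bmn}=R^a{}_{bmn}-B_{(0)}{}^a{}_{bmn}\ ,\qquad
\chi_{(j)\dots m}=\nabla_mB_{(j-1)\dots}-B_{(j)\dots m}\quad(j\geq1)\ ,
\end{equation}
and consider
\begin{align}
\mL&=A^b_I\chi^I_b+h^{ab}R_{ab}-\mV\ ,\label{Lgen}\\
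\mV&=h^{bn}B_{(0)}{}^a{}_{ban}+\frac{1}{2\sg}\,g_{ac}g_{bd}h^{ab}h^{cd}-\sg\,F(g,B_{(0)},\dots,B_{(k)})\ .\label{Vgen}
\end{align}
The arguments of $F$ are understood to be projected onto the index symmetries they have in (\ref{action}).

All the new fields are auxiliary. The equations for $A$ give $B_{(j)}=\nabla^jR^a{}_{bmn}$. The equation for $h$ then gives $h=0$. The equations for $B$ become
\begin{equation}\label{Aeq}
A_{(j)}^{\dots}=\sg\,\frac{\partial F}{\partial B_{(j)\dots}}-\nabla_mA_{(j+1)}^{\dots m}\ ,\qquad A_{(k+1)}\equiv0\ ,
\end{equation}
and determine $A_{(k)},\dots,A_{(0)}$ in turn. Substitution into (\ref{Lgen}) returns (\ref{action}), for any $F$. Although $h$ vanishes on shell, we need it because it makes the connection a momentum.

Next we write $\chi^I_b=-\partial_cJ^{cI}_b+U^I_b$, where
\begin{align}
J^c_{(0)}{}^a{}_{bmn}&=\delta^c_n\Gamma^a_{mb}-\delta^c_m\Gamma^a_{nb}\ ,&
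U_{(0)}{}^a{}_{bmn}&=\Gamma^a_{me}\Gamma^e_{nb}-\Gamma^a_{ne}\Gamma^e_{mb}-B_{(0)}{}^a{}_{bmn}\ ,\nonumber\\
J^c_{(j)\dots m}&=-\delta^c_mB_{(j-1)\dots}\ ,&
U_{(j)\dots m}&=(\Gamma_m\cdot B_{(j-1)})_{\dots}-B_{(j)\dots m}\ .\label{JU}
\end{align}
We also use the identity
\begin{equation}\label{null}
\partial_cA^b_I\,\partial_bB^{cI}-\partial_bA^b_I\,\partial_cB^{cI}=\partial_c\big(A^b_I\partial_bB^{cI}-A^c_I\partial_bB^{bI}\big)\ ,
\end{equation}
which is a bilinear version of the term used for the Maxwell field in \cite{KS}. We add $\lambda$ times its left side to the bulk part and subtract $\lambda$ times its right side from the surface part. Together with (\ref{splith}), this brings (\ref{Lgen}) to the form (\ref{bulk}), with
\begin{align}
\ell&=J^{cI}_b\partial_cA^b_I+A^b_IU^I_b+\lambda\big(\partial_cA^b_I\,\partial_bB^{cI}-\partial_bA^b_I\,\partial_cB^{cI}\big)\ ,\label{ellgen}\\
s^c&=-h^{ab}N^c_{ab}-A^b_IJ^{cI}_b-\lambda\big(A^b_I\partial_bB^{cI}-A^c_I\partial_bB^{bI}\big)\ .\label{sgen}
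\end{align}
The momenta conjugate to $A^b_I$ and $B^{bI}$ are respectively
\begin{equation}\label{pq}
p^{cI}_b=J^{cI}_b+\lambda\big(\partial_bB^{cI}-\delta^c_b\partial_eB^{eI}\big)\ ,\qquad
q^c_{bI}=\lambda\big(\partial_bA^c_I-\delta^c_b\partial_eA^e_I\big)\ .
\end{equation}
Taking a trace shows that the map $X^c_b\mapsto X^c_b-\delta^c_bX^e_e$ has the inverse
\begin{equation}
X^c_b\mapsto\hat X^c_b\equiv X^c_b-\frac{1}{D-1}\delta^c_bX^e_e\ .
\end{equation}
Hence, for each $I$ separately,
\begin{equation}\label{dAB}
\partial_bA^c_I=\frac1\lambda\,\hat q^c_{bI}\ ,\qquad\partial_bB^{cI}=\frac1\lambda\big(\hat p^{cI}_b-\hat J^{cI}_b\big)\ .
\end{equation}
By section \ref{third} the bulk Lagrangian is regular for every $F$. In (\ref{master}) the term $q^c_{bI}\partial_cB^{bI}$ cancels the last term of (\ref{ellgen}), and we obtain
\begin{equation}\label{Hgen}
\boxed{\ \mH=2f^{ab}Q_{ab}(M,N)+h^{ab}Q_{ab}(N,N)+\frac1\lambda\,\hat q^b_{cI}\big(p^{cI}_b-J^{cI}_b\big)-A^b_IU^I_b+\mV\ .\ }
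\end{equation}
Here $\mV$ is (\ref{Vgen}), while $J$ and $U$ are (\ref{JU}) with $\Gamma$ given by (\ref{GammaN}). This is the covariant Hamiltonian of the general theory (\ref{action}).

Let us abbreviate $\Theta=\lambda^{-1}\hat q^b_{cI}J^{cI}_b+A^b_IU^I_b$. The canonical equations of motion consist of (\ref{dAB}) and
\begin{align}
\partial_cf^{ab}&=G^{ab}_c(f,N)\ ,&
\partial_cM^c_{ab}&=-2Q_{ab}(M,N)+\frac{\partial(\Theta-\mV)}{\partial f^{ab}}\ ,\nonumber\\
\partial_ch^{ab}&=G^{ab}_c(f,M)+G^{ab}_c(h,N)-\frac{\partial\Theta}{\partial N^c_{ab}}\ ,&
\partial_cN^c_{ab}&=-Q_{ab}(N,N)-\frac{\partial\mV}{\partial h^{ab}}\ ,\nonumber\\
\partial_cp^{cI}_b&=U^I_b\ ,&
\partial_cq^c_{bI}&=\frac{\partial(\Theta-\mV)}{\partial B^{bI}}\ .
\end{align}
Since the Legendre map is bijective and $h,A,B$ are auxiliary, their solutions correspond one-to-one to those of (\ref{action}). For instance, (\ref{pq}) gives $\partial_cp^{cI}_b=\partial_cJ^{cI}_b$, so the equation for $p$ is just $\chi=0$.

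The same formula covers a tensor matter field $\psi$ that enters $F$ together with finitely many covariant derivatives. We include in the range of $I$ a second chain $A'_{(j)},B'_{(j)}$, where $B'_{(0)}{}^a{}_b$ also carries the indices of $\psi$. In $F$ we replace $\nabla^j\psi$ by the trace $B'_{(j)}{}^a{}_a/D$. For $j\geq1$ we define $\chi,J,U$ as before, and for $j=0$ we set them to zero. Finally we add to $\mV$ the squares of $A'_{(0)}/\sg$ and of the traceless part of $B'_{(0)}$, each multiplied by $\sg$.

The equations for $A'$ now give $A'_{(0)}=0$ and $B'_{(j)}=\nabla^jB'_{(0)}$. The $A'_{(j)}$ with $j\geq1$ follow from (\ref{Aeq}) and are pure traces, so the traceless part of $B'_{(0)}$ vanishes by its own equation. What remains is the original action with $\psi=B'_{(0)}{}^a{}_a/D$. The steps from (\ref{null}) to (\ref{Hgen}) did not use the form of $\mV$. Thus (\ref{Hgen}) with the enlarged potential also describes, for example, all Horndeski theories.

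\section{Surface Term and Horizon Entropy}\label{sixth}

Comparing (\ref{sgen}) with (\ref{pq}) we find $s^c=-h^{ab}N^c_{ab}-A^b_Ip^{cI}_b$. In other words, for every $F$,
\begin{equation}\label{holo}
\mL_{surf}=-\partial_c\left[h^{ab}\frac{\partial\mL_{bulk}}{\partial(\partial_ch^{ab})}+A^b_I\frac{\partial\mL_{bulk}}{\partial(\partial_cA^b_I)}\right] .
\end{equation}
The surface term is thus built from the fields that multiply the curvature and its derivatives, and from their momenta. When only $h$ is present, (\ref{splith}) gives the same formula without the second term. For $h=f$ it is the surface term $-\partial_c(f^{ab}N^c_{ab})$ of Einstein gravity \cite{Parattu}. For $h=F'f$ it is the term $-\partial_c(F'p^c_B/F'')$ of \cite{KM1}. This is the common generalization asked for in \cite{KM2}.

Both currents (\ref{sW}) and (\ref{sgen}) have the form
\begin{equation}\label{sE}
s^c=2\mE_a{}^{bcd}\Gamma^a_{db}+z^c\ ,
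\end{equation}
where $z^c$ is a vector density, and $\mE$ is a tensor density that is antisymmetric in $c,d$ and contains no derivatives of the fields. For (\ref{sgen}) this follows on writing $\partial_bB=\nabla_bB-\Gamma_b\cdot B$. Explicitly, for any matrix $\xi$, the two cases are
\begin{align}
\xi^a{}_b\mE_a{}^{bcd}&=\xi^{[c}{}_bh^{d]b}+\sg\,\xi^a{}_bW_a{}^{bcd}-\frac\lambda4\sg\,\langle\sigma^{cd}\cdot W,\xi\cdot W\rangle\ ,\nonumber\\
\xi^a{}_b\mE_a{}^{bcd}&=\xi^{[c}{}_bh^{d]b}+\xi^a{}_bA_{(0)a}{}^{b[cd]}-\lambda A^{[c}_I(\xi\cdot B)^{d]I}\ .\label{xiE}
\end{align}
Under a change of coordinates $\Gamma$ acquires an inhomogeneous term $\gamma(x)$. Apart from transforming as a density, $\mL_{bulk}$ then changes by $-\partial_c(2\mE_a{}^{bcd}\gamma^a_{db})$. This is the divergence of a function of $x$ and the undifferentiated fields. Coordinate changes therefore act on both Hamiltonian systems by canonical transformations, as they do in Einstein gravity.

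Finally, consider a solution with a bifurcate Killing horizon, with surface gravity $\kappa$ and compact bifurcation surface $\Sigma$. We assume that all fields are smooth at $\Sigma$ and invariant under the Killing flow. The Wald entropy is \cite{IW}
\begin{equation}
S_W=-2\pi\oint_\Sigma d^{D-2}y\,\sqrt{g_\Sigma}\,P^{abcd}\epsilon_{ab}\epsilon_{cd}\ ,
\end{equation}
where $\epsilon_{ab}$ is the binormal, and $\sg P^{abcd}$ is the variational derivative of (\ref{action}) with respect to $R_{abcd}$ treated as an independent field.

In normal coordinates $(T,X,y)$ based on $\Sigma$ the Killing vector is $\kappa(X\partial_T+T\partial_X)$. The boost generator $\epsilon^T{}_X=\epsilon^X{}_T=1$ coincides with the binormal on $\Sigma$. We evaluate $s^c$ in the stationary coordinates $(t,\rho,y)$ defined by $T=\rho\sinh\kappa t$, $X=\rho\cosh\kappa t$. By (\ref{sE}), $s^\rho$ has two parts. The first is the smooth current of the normal chart, transformed as a vector density. It contains the Jacobian $\kappa\rho$ and vanishes as $\rho\to0$ at fixed $t$. The second is $2\mE_a{}^{b\rho d}\gamma^a_{db}$, where $\gamma$ is the flat connection of the normal chart written in the stationary coordinates.

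Only $d=t$ contributes to the second part, because $\mE$ is antisymmetric and $\gamma$ has no $y$ components. The matrix $\gamma^a_{tb}$ is the flat derivative of the Killing vector, so it equals $\kappa\epsilon^a{}_b$. The Jacobian of the density cancels against the transformation of the index pair $\rho t$ into $XT$. Hence, in normal coordinates on $\Sigma$,
\begin{equation}
\lim_{\rho\to0}s^\rho=2\kappa\,\epsilon^a{}_b\,\mE_a{}^{bXT}=\kappa\,\epsilon^a{}_b\,\epsilon_{cd}\,\mE_a{}^{bcd}\ .
\end{equation}
The Killing vector vanishes on $\Sigma$, so invariance of the fields means that $\epsilon\cdot W=0$ and $\epsilon\cdot B=0$ there. The terms with $\lambda$ in (\ref{xiE}) therefore drop out. The tensor $\epsilon_{ab}\epsilon_{cd}$ has the symmetries of the Riemann tensor, and the remaining terms give $\kappa\sqrt{g_\Sigma}\,P^{abcd}\epsilon_{ab}\epsilon_{cd}$. This follows from (\ref{hW}) in the first case, and from $h=0$ and (\ref{Aeq}) in the second. We conclude that, for any $\lambda$,
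\begin{equation}
-\oint_\Sigma d^{D-2}y\,\lim_{\rho\to0}s^\rho=\frac{\kappa}{2\pi}\,S_W\ .
\end{equation}
Relations of this kind are known for Einstein and Lovelock gravity \cite{MP}, and for boundary terms adapted to a hypersurface in more general theories \cite{Brown,Huang}. We have shown that the surface terms which make the covariant Legendre map invertible also have this property, for all theories (\ref{action}).

\end{document}
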